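\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\title[Rectifiability of LDS in RNP-spaces]{A short proof of rectifiability for Lipschitz differentiability spaces in RNP-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caama\~no, Eriksson-Bique and Soultanis that a Lipschitz differentiability space is countably rectifiable whenever it has a bi-Lipschitz embedding into a Banach space with the Radon--Nikod\'ym property. The proof uses no blow-ups, tangent measures or decomposability bundles. The splitting theorem for tangent measures in the original argument is replaced by a pigeonhole principle: for a doubling measure, some member of a nested sequence of tubes carries almost no mass near its ends.
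\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Cheeger \cite{che99} extended Rademacher's theorem to doubling metric measure spaces with a Poincar\'e inequality, and observed that this obstructs bi-Lipschitz embeddings into Euclidean spaces. Cheeger and Kleiner \cite{CK} obtained the same obstruction for all targets with the Radon--Nikod\'ym property (RNP). Their method is to differentiate the embedding; see \cite{CDJPS} for a general form of this principle.

If one only knows that real-valued Lipschitz functions are differentiable, this method is not available, because RNP-valued maps can then fail to be differentiable \cite{sch-ex,BW}. Caama\~no, Eriksson-Bique and Soultanis \cite{CES} recently showed that the obstruction survives nonetheless. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Rectifiability}
Let $(X,d)$ be complete and separable, and let $\mu$ be a Borel regular measure on $X$ that is finite on balls. Let $U\subset X$ be a Borel set of positive measure and $\varphi:X\to\R^n$ a Lipschitz map. The pair $(U,\varphi)$ is a \emph{chart} if every Lipschitz $f:X\to\R$ has, at $\mu$-a.e.\ $x\in U$, a unique linear functional $\ud_xf$ on $\R^n$ with
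\[
f(y)-f(x)=\ud_xf(\varphi(y)-\varphi(x))+o(d(x,y))\quad\text{as }y\to x.
\]

\begin{definition}
We call $(X,\mu)$ a Lipschitz differentiability space (LDS) if countably many charts cover $X$. We call it countably rectifiable if $\mu$-almost all of $X$ is covered by countably many sets $X_i$, where $X_i$ is bi-Lipschitz equivalent to a subset of some $\R^{n_i}$ and $\mu|_{X_i}\ll\Ha^{n_i}$.
\end{definition}

A Banach space $Y$ has the RNP if all Lipschitz curves $[0,1]\to Y$ are differentiable almost everywhere.

\begin{theorem}[{\cite[Theorem 1.2]{CES}}]\label{thm:main}
If an LDS $(X,\mu)$ admits a bi-Lipschitz embedding $\iota:X\to Y$ into a Banach space with the RNP, then $(X,\mu)$ is countably rectifiable.
\end{theorem}

The task is to show that $\varphi$ is bi-Lipschitz on countably many pieces. If it is not, then on a set of positive measure each point $x$ has nearby points $x'$ that $\varphi$ hardly distinguishes from $x$. The RNP provides two parallel $n$-planes, through $x$ and $x'$, which almost lie in $X$. On a thin tube around them, the distance to the first plane has a small differential, yet oscillates near every point in a direction that $\varphi$ does not see. We cut this function off at the ends of the tube, pack the set with such tubes, and sum over scales. The result is a non-differentiable Lipschitz function.

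\subsection{Relation to earlier work}
The plan of using tubes and two parallel planes comes from \cite[Section 6]{CES}, the only earlier proof that we know of. Building non-differentiable functions from Vitali coverings by ``tiles'' is due to Schioppa \cite[Section 4]{sch16a}, whose introduction also records a discussion with Preiss about long cylindrical tiles as a way to exclude product tangents.

The difficulty is that the cut-off destroys the smallness of the differential near the ends of the tube, so the ends must have small measure. In \cite{CES} this is deduced from a splitting $\nu_Z\times\leb^n$ of all tangent measures \cite[Theorem 5.1]{CES}. That result rests on fragment-wise charts, a decomposability bundle in infinite dimensions, ultrapowers, and a refinement of the blow-up theory for Alberti representations from \cite{CKS,sch16a}. Our main observation is that nothing about tangent measures is needed if we are free to choose the length of the tube. The measure of a tube grows at most polynomially with its length, so at some length the ends are light. This is the classical argument that produces F\o lner sets in groups of subexponential growth.

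Two further changes shorten the proof. We make $\varphi$ linear by passing to its graph, which lets us argue directly with the pairs $x,x'$ instead of with tangent spaces. We also obtain the planes from a porosity argument in the manner of Preiss--Zaj\'i\v cek and Lindenstrauss--Preiss \cite{PZ,LP}; related translation invariance statements appear in \cite{DEB} and \cite[Lemma 5.3]{CES}. Our summation over scales, Proposition \ref{prop:sum}, is a variant of constructions in \cite[Section 4]{bate} and \cite[Section 4]{sch16a}, and we prove it in full.

Beyond textbook measure theory we quote only Theorems \ref{thm:BS}--\ref{thm:DMR} below. They hold in every LDS, rectifiable or not, and they also underlie the proof in \cite{CES}. No result of \cite{CES} is used.

\section{Preliminaries}

\subsection{Notation and conventions}
We write $B(x,r)$ for the open ball in $X$, $a_+=\max\{a,0\}$, and
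\[
\Lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},
\]
with $\Lip f(x)=0$ at isolated points.

It suffices to prove Theorem \ref{thm:main} for the restriction of $\mu$ to a bounded Borel subset of a chart. Such a restriction is again an LDS, with a single chart. We therefore assume from now on that
\[
\mu(X)=1\quad\text{and}\quad (X,\varphi)\text{ is a chart, with }\varphi:X\to\R^n.
\]
If one allows $n=0$, the proof applies with $\R^0=\{0\}$.

\subsection{Lipschitz differentiability spaces}
The first result we quote says that porous sets are null and that $\mu$ is pointwise doubling.

\begin{theorem}[Bate--Speight {\cite[Theorem 2.4 and Corollary 2.6]{BS}}]\label{thm:BS}
\leavevmode
\begin{itemize}
\item[(i)] If $E\subset X$ is Borel, then a.e.\ $x\in E$ satisfies $\dist(y,E)=o(d(x,y))$ as $y\to x$ in $X$.
\item[(ii)] For a.e.\ $x$ there is $M<\infty$ such that $0<\mu(B(x,2r))\le M\mu(B(x,r))$ for all small $r>0$.
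\end{itemize}
\end{theorem}

A \emph{curve fragment} is a bi-Lipschitz map $\gamma$ from a compact set $\dom\gamma\subset\R$ into $X$. A \emph{cone} is a set $C=\{v\in\R^n\setminus\{0\}:v\cdot e\ge(1-\theta)|v|\}$ with $|e|=1$ and $0<\theta<1$. An \emph{Alberti representation} of a measure $\nu$ \emph{in the $\varphi$-direction of $C$} is a decomposition $\nu=\int\nu_\gamma\,\ud\mathbb P(\gamma)$ over curve fragments, such that $\nu_\gamma\ll\Ha^1|_{\im\gamma}$ and $(\varphi\circ\gamma)'(\gamma^{-1}(x))\in C$ for $\mathbb P$-a.e.\ $\gamma$ and $\nu_\gamma$-a.e.\ $x$.

\begin{theorem}[Bate {\cite[Theorem 6.6]{bate}}]\label{thm:bate}
The space $X$ is a countable union of Borel sets $U$ with the following property. There are cones $C_1,\dots,C_n$ such that any vectors $v_i\in C_i$ are linearly independent, and $\mu|_U$ has an Alberti representation in the $\varphi$-direction of each $C_i$.
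\end{theorem}

We need only an immediate consequence: for each $i$ and each Borel set $E\subset U$ with $\mu(E)>0$, some fragment $\gamma$ satisfies
\begin{equation}\label{eq:fragment}
\leb^1\big(\{t\in\gamma^{-1}(E):(\varphi\circ\gamma)'(t)\in C_i\}\big)>0.
\end{equation}

\begin{theorem}[De Philippis--Marchese--Rindler {\cite[Theorem 1.1]{DMR}}]\label{thm:DMR}
The push-forward $\varphi_*\mu$ is absolutely continuous with respect to $\leb^n$.
\end{theorem}

\subsection{Coverings}
We recall a standard form of Vitali's theorem.

\begin{lemma}\label{lem:vitali}
Let $K\subset X$ be Borel and $C<\infty$. Let $\mathcal F$ be a family of closed sets, each $S\in\mathcal F$ coming with a ball $B(x_S,R_S)\supset S$ such that $R_S\le1$ and
\[
0<\mu(B(x_S,5R_S))\le C\mu(S).
\]
Suppose that every point of $K$ lies in members of $\mathcal F$ with arbitrarily small $R_S$. Then for every $\varepsilon>0$, finitely many disjoint members of $\mathcal F$ cover $K$ up to a set of measure less than $\varepsilon$.
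\end{lemma}

\begin{proof}
The usual greedy selection \cite[2.8.4]{federer} gives disjoint $S_1,S_2,\ldots\in\mathcal F$ such that each $S\in\mathcal F$ meets some $S_i$ with $R_S\le2R_{S_i}$. A point of $K\setminus(S_1\cup\dots\cup S_m)$ lies in a member of $\mathcal F$ that misses $S_1,\dots,S_m$, hence in $B(x_{S_i},5R_{S_i})$ for some $i>m$. These points therefore have measure at most $C\sum_{i>m}\mu(S_i)$, which tends to $0$.
\end{proof}

\section{Tangent planes in RNP-spaces}\label{sec:planes}

The map $(\varphi,\iota):X\to\R^n\times Y$ is bi-Lipschitz for the norm $\max\{|v|,\|w\|\}$ on the product. The closed span of its image is separable and has the RNP. Charts and rectifiability are unaffected by a bi-Lipschitz change of metric, so we may identify $X$ with this image and rename its closed span $Y$. Thus, for the rest of the paper,
\begin{center}
\emph{$X$ is a closed subset of a separable RNP-space $Y$,\\ and $\varphi:Y\to\R^n$ is linear with $\|\varphi\|\le1$.}
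\end{center}
The goal of this section is to show that, near a typical point, $X$ is almost invariant under translations along an $n$-plane.

\begin{proposition}\label{prop:planes}
There is a $\mu$-measurable family of linear maps $D_x:\R^n\to Y$ such that, for a.e.\ $x\in X$, we have $\varphi\circ D_x=\id$ and
\begin{equation}\label{eq:planes}
\dist(y+D_xv,X)=o(\|y-x\|+|v|)\quad\text{as }X\ni y\to x\text{ and }v\to0.
\end{equation}
\end{proposition}

Consider the set of two-sided tangent vectors at $x\in X$,
\[
T(x)=\{w\in Y:\dist(x+tw,X)=o(|t|)\text{ as }t\to0\}.
\]

\begin{lemma}\label{lem:regular}
For a.e.\ $x\in X$ and all $w_1,\dots,w_n\in T(x)$,
\[
\dist\Big(y+\sum_it_iw_i,X\Big)=o\Big(\|y-x\|+\sum_i|t_i|\Big)\quad\text{as }X\ni y\to x\text{ and }t_1,\dots,t_n\to0.
\]
\end{lemma}

\begin{proof}
Let $W\subset Y$ be countable and dense. For $u\in W$, rational $\eta>0$ and $m\in\N$, consider the closed set
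\[
E(u,\eta,m)=\{x\in X:\dist(x+tu,X)\le\eta|t|\text{ whenever }|t|\le1/m\}.
\]
Almost every $x$ satisfies the conclusion of Theorem \ref{thm:BS}(i) for each of these countably many sets that contains it. Fix such an $x$.

Given $w\in T(x)$ and a rational $\eta>0$, choose $u\in W$ with $\|u-w\|\le\eta/2$. Then $x\in E:=E(u,\eta,m)$ for some $m$. For $y\in X$ and $|t|\le1/m$,
\[
\dist(y+tw,X)\le\dist(y,E)+2\eta|t|=o(\|y-x\|)+2\eta|t|.
\]
As $\eta$ is arbitrary, $\dist(y+tw,X)=o(\|y-x\|+|t|)$.

Now put $s=\|y-x\|+\sum_i|t_i|$ and $y_0=y$. Applying the last estimate $n$ times, we find $y_i\in X$ with $y_i=y_{i-1}+t_iw_i+o(s)$, since $\|y_{i-1}-x\|=O(s)$ at each step. The point $y_n$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planes}]
It suffices to define $D_x$ on one of the sets $U$ of Theorem \ref{thm:bate}. Fix $i\in\{1,\dots,n\}$. The set
\[
\{(x,w)\in U\times Y:w\in T(x),\ \varphi(w)\in C_i\}
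\]
is Borel. By the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{kechris}, its projection $P\subset U$ is $\mu$-measurable, and there is a $\mu$-measurable choice of $w_i(x)\in T(x)$ with $\varphi(w_i(x))\in C_i$ for $x\in P$.

We claim that $\mu(U\setminus P)=0$. Otherwise take a Borel set $E\subset U\setminus P$ of positive measure and a fragment $\gamma$ as in \eqref{eq:fragment}. Extend $\gamma$ affinely across the gaps of its domain. By the RNP, the extension is differentiable at some point $t$ of the set in \eqref{eq:fragment} that is also a density point of $\dom\gamma$. Then $\gamma'(t)\in T(\gamma(t))$ and $\varphi(\gamma'(t))\in C_i$. Hence $\gamma(t)\in E\cap P$, a contradiction.

For a.e.\ $x\in U$ the vectors $\varphi(w_1(x)),\dots,\varphi(w_n(x))$ are thus a basis of $\R^n$. Define $D_x$ by $D_x\varphi(w_i(x))=w_i(x)$. Then $\varphi\circ D_x=\id$, and \eqref{eq:planes} is Lemma \ref{lem:regular}.
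\end{proof}

This was the only use of the RNP. Next we note that a function which is constant along a plane has small pointwise Lipschitz constant wherever the tangent plane is close to that plane.

\begin{lemma}\label{lem:flat}
Let $A:\R^n\to Y$ be linear and $Q=\id-A\varphi$. If $h:X\to\R$ satisfies $|h(z)-h(y)|\le\|Q(z-y)\|$ for all $y,z\in X$, then $\Lip h(y)\le\|D_y-A\|$ for a.e.\ $y$.
\end{lemma}

\begin{proof}
Let $y$ be a point at which $h$ is differentiable and the conclusion of Proposition \ref{prop:planes} holds. For $v\in\R^n$ there are points $y_t=y+tD_yv+o(t)$ in $X$, and
\[
h(y_t)-h(y)=t\,\ud_yh(v)+o(t),\qquad Q(y_t-y)=t(D_y-A)v+o(t).
\]
Hence $\|\ud_yh\|\le\|D_y-A\|$. Finally, $\Lip h(y)\le\|\ud_yh\|$ because $\|\varphi\|\le1$.
\end{proof}

\section{Rectifiability}

Theorem \ref{thm:main} is a consequence of the following pointwise statement.

\begin{theorem}\label{thm:lower}
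Almost every point of $X$ lies in one of the closed sets
\[
X_m=\{x\in X:|\varphi(y-x)|\ge\|y-x\|/m\text{ for all }y\in B(x,1/m)\},\qquad m\in\N.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Split each $X_m$ into countably many Borel pieces of diameter less than $1/m$. These pieces cover almost all of $X$, and $\varphi$ is bi-Lipschitz on each of them. If $\Ha^n(E)=0$, then $\leb^n(\varphi(E))=0$, so $\mu(E)=0$ by Theorem \ref{thm:DMR}. Thus $\mu\ll\Ha^n$, and $(X,\mu)$ is countably rectifiable.
\end{proof}

It remains to prove Theorem \ref{thm:lower}.

\subsection{Summing over scales}
The next proposition does not involve the embedding.

\begin{proposition}\label{prop:sum}
Let $K\subset X$ be Borel and $L,\delta>0$. Suppose that for every $\varepsilon>0$ there are an $L$-Lipschitz function $g:X\to[0,\varepsilon]$ and a Borel set $G\subset K$ with $\mu(K\setminus G)<\varepsilon$, such that each $y\in G$ satisfies:
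\begin{itemize}
\item[(a)] $\Lip g(y)<\varepsilon$;
\item[(b)] there is $z\in X$ with $|g(z)-g(y)|>\delta d(y,z)$ and $|\varphi(z)-\varphi(y)|\le\varepsilon d(y,z)$.
\end{itemize}
Then $\mu(K)=0$.
\end{proposition}

\begin{proof}
Suppose $\mu(K)>0$, and fix $\varepsilon_j>0$ with $\sum_{j\ge1}\varepsilon_j<\min\{\delta/2,\mu(K)\}$. Put $r_0=1$. Given $r_{j-1}\le1$, let $g_j$ and $G_j$ be provided by the hypothesis with $\varepsilon=\varepsilon_jr_{j-1}$. By (a) we can shrink $G_j$, keeping $\mu(K\setminus G_j)<\varepsilon_j$, and find $0<r_j\le r_{j-1}/2$ such that
\begin{equation}\label{eq:small}
|g_j(z)-g_j(y)|\le\varepsilon_jd(y,z)
\end{equation}
for all $y\in G_j$ and $z\in B(y,r_j)$. Since $0\le g_j\le\varepsilon_jr_{j-1}$, inequality \eqref{eq:small} also holds when $d(y,z)\ge r_{j-1}$.

Let $f=\sum_jg_j$ and $G=\bigcap_jG_j$, so that $\mu(G)>0$. For $y\in G$ and $z\in X$, inequality \eqref{eq:small} can fail only if $r_j\le d(y,z)<r_{j-1}$, hence for at most one $j$. This has two consequences. First,
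\begin{equation}\label{eq:upper}
|f(z)-f(y)|\le(L+\delta)d(y,z)\qquad\text{for }y\in G,\ z\in X.
\end{equation}
Second, let $y\in G$ and let $z_j$ be the point given by (b) for $g_j$. For the pair $y,z_j$ the exceptional index is $j$. Therefore $z_j\to y$, and
\begin{equation}\label{eq:osc}
|f(z_j)-f(y)|>\frac\delta2d(y,z_j),\qquad|\varphi(z_j)-\varphi(y)|\le\varepsilon_jd(y,z_j).
\end{equation}

Let $F:X\to\R$ be an $(L+\delta)$-Lipschitz extension of $f|_G$. By \eqref{eq:upper} we have $|F-f|\le2(L+\delta)\dist(\cdot,G)$ on $X$. Theorem \ref{thm:BS}(i) and the differentiability of $F$ now give, for a.e.\ $y\in G$,
\[
f(z)-f(y)=\ud_yF(\varphi(z)-\varphi(y))+o(d(y,z))\quad\text{as }z\to y.
\]
Taking $z=z_j$ contradicts \eqref{eq:osc}.
\end{proof}

\subsection{Tubes with light ends}
Suppose that Theorem \ref{thm:lower} fails. By Theorem \ref{thm:BS}(ii), Proposition \ref{prop:planes} and Lusin's theorem, there are $M\ge2$ and a compact set $K\subset X\setminus\bigcup_mX_m$ with $\mu(K)>0$, such that $x\mapsto D_x$ is continuous on $K$ and every $x\in K$ satisfies the conclusions of Proposition \ref{prop:planes} and of Theorem \ref{thm:BS}(ii) with this $M$. Put
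\[
L=1+\max_{x\in K}\|D_x\|,\qquad s=\log_2M.
\]
Iterating the doubling inequality, we obtain for $x\in K$, $\lambda\ge1$ and all sufficiently small $r$,
\begin{equation}\label{eq:growth}
0<\mu(B(x,\lambda r))\le M\lambda^s\mu(B(x,r)).
\end{equation}

\begin{lemma}\label{lem:tube}
Let $\varepsilon>0$, and let $N\ge2$ be an integer with
\begin{equation}\label{eq:N}
(1+\varepsilon)^{N-1}>M(3NL^2)^s.
\end{equation}
For every $x\in K$ there are arbitrarily small $\rho>0$ for which one can find closed sets $S'\subset S\subset X$ and an $L$-Lipschitz function $g:X\to[0,2\rho]$, vanishing outside $S$, such that:
\begin{itemize}
\item[(i)] $B(x,\rho/L)\subset S\subset B(x,3NL\rho)$ and $\mu(S\setminus S')\le\varepsilon\mu(S)$;
\item[(ii)] $\Lip g(y)<\varepsilon$ for a.e.\ $y\in S'\cap K$;
\item[(iii)] for every $y\in S'$ there is $z\in S$ with
\[
|g(z)-g(y)|>\tfrac1{12}\|z-y\|\quad\text{and}\quad|\varphi(z-y)|\le\varepsilon\|z-y\|.
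\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $x$ lies in no $X_m$, there is a sequence of points $x'\in X\setminus\{x\}$ with
\[
\rho:=\|x'-x\|\to0\quad\text{and}\quad\varphi(x'-x)=o(\rho).
\]
We show that all sufficiently small $\rho$ in this sequence work. Let $Q=\id-D_x\varphi$. Then $\|Q\|\le L$, $QD_x=0$, and
\begin{equation}\label{eq:split}
y=x+D_x\varphi(y-x)+Q(y-x)\qquad\text{for all }y\in Y.
\end{equation}

\emph{Proof of (i).} For $k=1,\dots,N$ consider the nested tubes
\[
S_k=\{y\in X:\|Q(y-x)\|\le2\rho,\ |\varphi(y-x)|\le3k\rho\}.
\]
We have $B(x,\rho/L)\subset S_1$, and $S_N\subset B(x,3NL\rho)$ by \eqref{eq:split}. Thus \eqref{eq:growth} and \eqref{eq:N} give
\[
\mu(S_N)\le M(3NL^2)^s\mu(S_1)<(1+\varepsilon)^{N-1}\mu(S_1).
\]
Consequently $\mu(S_k)\le(1+\varepsilon)\mu(S_{k-1})$ for some $k\in\{2,\dots,N\}$. The sets $S=S_k$ and $S'=S_{k-1}$ satisfy (i).

\emph{Proof of (ii).} Define
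\[
g(y)=\big(\min\{2\rho-\|Q(y-x)\|,\ 3k\rho-|\varphi(y-x)|\}\big)_+.
\]
This function is $L$-Lipschitz, takes values in $[0,2\rho]$ and vanishes outside $S$. Moreover,
\begin{equation}\label{eq:core}
g(y)=h(y):=(2\rho-\|Q(y-x)\|)_+\qquad\text{whenever }|\varphi(y-x)|\le(3k-2)\rho.
\end{equation}
In particular $g=h$ on the $\rho$-neighbourhood of $S'$. Lemma \ref{lem:flat} with $A=D_x$ gives $\Lip g(y)\le\|D_y-D_x\|$ for a.e.\ $y\in S'$. For small $\rho$ this is less than $\varepsilon$ on $S'\cap K$, by the continuity of $D$ on $K$.

\emph{Proof of (iii).} Let $y\in S'$ and $v=\varphi(y-x)$, so that $|v|\le3N\rho$. Applying \eqref{eq:planes} with the starting points $x$ and $x'$, we find $z_0,z_1\in X$ with
\[
z_0=x+D_xv+o(\rho),\qquad z_1=x'+D_xv+o(\rho).
\]
The errors are uniform in $y$, because $N$ is fixed. Since $Q(x'-x)=x'-x+o(\rho)$, we have
\[
\|Q(z_0-x)\|=o(\rho),\qquad\|Q(z_1-x)\|=\rho+o(\rho).
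\]
By \eqref{eq:split} we also have, for $i=0,1$,
\[
\varphi(z_i-y)=o(\rho),\qquad\|z_i-y\|\le3\rho+o(\rho).
\]
So for small $\rho$ both points lie in $S$ and in the region \eqref{eq:core}, and
\[
g(z_0)-g(z_1)=\rho+o(\rho).
\]
One of them, call it $z$, therefore satisfies $|g(z)-g(y)|>\rho/3$. As $\|z-y\|\le4\rho$, this gives the first inequality in (iii). As $g$ is $L$-Lipschitz, it also gives $\|z-y\|>\rho/(3L)$. The second inequality then follows from $\varphi(z-y)=o(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $K$ be as above, let $0<\varepsilon<\mu(K)$, and choose $N$ as in \eqref{eq:N}. Consider the sets $S$ of Lemma \ref{lem:tube}, with $x_S=x$ and $R_S=3NL\rho$. We keep only those for which $\rho$ is so small that $R_S\le\varepsilon$ and \eqref{eq:growth} yields
\[
0<\mu(B(x_S,5R_S))\le M(15NL^2)^s\mu(S).
\]
By Lemma \ref{lem:vitali}, finitely many disjoint such sets $S^1,\dots,S^p$ cover $K$ up to measure less than $\varepsilon$. Let $g^1,\dots,g^p$ be the corresponding functions, and put $g=\max_ig^i$. Then $g$ is $L$-Lipschitz, takes values in $[0,\varepsilon]$, and agrees with $g^i$ on a neighbourhood of $S^i$.

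Let $G$ be the set $K\cap\bigcup_i(S^i)'$ with the finitely many exceptional null sets from (ii) removed. By (i),
\[
\mu(K\setminus G)<\varepsilon+\varepsilon\sum_i\mu(S^i)\le2\varepsilon.
\]
By (ii) and (iii), every $y\in G$ satisfies conditions (a) and (b) of Proposition \ref{prop:sum} with $\delta=1/12$. Since $\varepsilon$ is arbitrarily small and $L$ does not depend on it, that proposition gives $\mu(K)=0$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The argument also recovers the conclusion of \cite{CES} that the Hausdorff tangents of $X$ are planes. Let $x\in X_m$ satisfy the conclusion of Proposition \ref{prop:planes}, and let $y\to x$ in $X$. By \eqref{eq:planes} there are points $z=y-D_x\varphi(y-x)+o(\|y-x\|)$ in $X$. They satisfy $\varphi(z-x)=o(\|y-x\|)$, so $z-x=o(\|y-x\|)$ by the definition of $X_m$. Hence
\[
y-x=D_x\varphi(y-x)+o(\|y-x\|),
\]
that is, the embedding is differentiable at $x$. Together with \eqref{eq:planes}, this shows that $r^{-1}(X-x)$ converges to $D_x(\R^n)$ in the Hausdorff sense on bounded sets as $r\to0$.
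\end{remark}

\end{document}
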